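\documentclass[preprint,authoryear]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{{\rm E}}
\newcommand{\asto}{\overset{\rm a.s.}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Bilinear forms of robust shrinkage estimators of scatter.\\ A short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Couillet, Kammoun and Pascal showed that the bilinear forms $a^*\hat C_N^k(\rho)b$, $k\in\ZZ$, of the regularized Tyler estimator agree up to $o(N^{-1+\varepsilon})$ with those of an explicit matrix $\hat S_N(\rho)$, almost surely and uniformly in the shrinkage parameter $\rho$. A short self-contained proof is given. One reflection of the data matrix replaces the test direction by an independent one, preserves both $\hat S_N(\rho)$ and the law of the data, and barely moves the weights of the estimator. This removes the need for leave-one-out expansions and martingale estimates. The proof allows $a$ and $b$ to depend on $\hat S_N$, and the exponent is shown to be optimal.
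\end{abstract}
\end{frontmatter}

\section{Introduction}

The robust estimators of scatter of \citet{MAR76} and \citet{TYL87} are weighted sample covariance matrices whose weights solve a nonlinear system. When the dimension $N$ and the sample size $n$ grow together, these estimators are close in spectral norm to classical random matrices \citep{CPS15,ZCS16}. We consider the shrinkage version of Tyler's estimator studied by \citet{PCQ14}, which is the positive definite solution of
\begin{align}\label{eq:C}
\hat C_N(\rho)=(1-\rho)\frac1n\sum_{i=1}^n\frac{x_ix_i^*}{\frac1Nx_i^*\hat C_N^{-1}(\rho)x_i}+\rho I_N .
\end{align}
For elliptical observations $x_1,\ldots,x_n\in\CC^N$, \citet{CM14} found an explicit matrix $\hat S_N(\rho)$ with $\|\hat C_N(\rho)-\hat S_N(\rho)\|\asto0$. Deviation bounds for the weights were later obtained by \citet{GLN20} and \citet{RKN23}, and \citet{LC22} developed a concentration approach for regularized estimators of Maronna's type.

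These bounds stop at the scale $N^{-1/2}$. Bilinear forms fluctuate at that same scale, so more is needed to transfer a central limit theorem from $\hat S_N$ to $\hat C_N$. The main theorem of \citet{CKP16} supplies it: $a^*(\hat C_N^k-\hat S_N^k)b=o(N^{-1+\varepsilon})$. Theirs is the only proof we know of. It builds on \citet{CM14}, approximates each weight to order $N^{-1+\varepsilon}$ by means of a leave-one-out quadratic form, and shows that the fluctuations of these forms average out. The last two steps rest on a high-moment estimate, obtained from a long martingale decomposition involving resolvents with up to three observations removed.

\bigskip

The purpose of this article is to prove the theorem without describing the weights beyond first order. The quantity to control has the form $\xi^*\Delta\xi$, where $\Delta$ is the diagonal matrix of weight errors and the direction of $\xi\in\CC^n$ is uniformly distributed. If $\xi$ were independent of $\Delta$, the usual concentration of quadratic forms would give the rate $N^{-1}$. We create this independence by a reflection that sends $\xi$ to a freshly drawn direction. A deterministic stability inequality shows that the weights move by only $N^{-1+\varepsilon}$. The same inequality also gives the first order approximation and the uniformity in $\rho$.

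Several ingredients are borrowed. The stability inequality is a quantitative form of the extremal ratio argument of \citet{CPS15} and \citet{CM14}. That argument is also used by \citet{CKP16} and is akin to the contraction estimate of \citet{LC22}. Complex reflections are a standard way to couple Haar matrices \citep{BNN13}. Decoupling one direction of the data, rather than one observation, is in the spirit of the leave-one-predictor-out method of \citet{EBBLY13}. The appendix follows the Gaussian method of \citet{HKLNP08}. What we believe to be new is the coupling argument of Section~\ref{sec:reflection}.

The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proof}. A classical trace estimate for $\hat S_N$ is reproved in the appendix.

{\it Notations:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_{\rm Fro}$ the Frobenius norm, and $\succeq$ the order on Hermitian matrices. The $e_i$ form the canonical basis of $\CC^n$. A \emph{uniform} vector is one uniformly distributed on the unit sphere of $\CC^n$. Constants $K,K_p$ depend on neither $N$ nor $\rho$.

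\section{Main Results}\label{sec:results}

Let $n=n(N)$ satisfy $c_N\triangleq N/n\to c\in(0,\infty)$. Fix $\kappa>0$ small enough that $\rho_0\triangleq\kappa+\max\{0,1-c^{-1}\}<1$, and set $\mathcal R_\kappa\triangleq[\rho_0,1]$. The model is that of \citet{CKP16}.

\begin{assumption}[Observations]\label{ass:data}
We have $x_i=\sqrt{\tau_i}z_i$ and $z_i=A_Nw_i$, where
\begin{itemize}
\item $w_1,\ldots,w_n$ are independent standard complex Gaussian vectors of $\CC^N$;
\item $C_N\triangleq A_NA_N^*$ is deterministic, $\frac1N\tr C_N=1$, $\limsup_N\|C_N\|<\infty$, and the empirical spectral measure $\nu_N$ of $C_N$ has a weak limit $\nu$;
\item the $\tau_i$ are arbitrary positive scalars, possibly random.
\end{itemize}
\end{assumption}

The approximating matrix is
\begin{align*}
\hat S_N(\rho)\triangleq\frac1{\gamma_N(\rho)}\frac{1-\rho}{1-(1-\rho)c_N}\frac1n\sum_{i=1}^nz_iz_i^*+\rho I_N,
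\end{align*}
where $\gamma_N(\rho)$ is the positive solution of
\begin{align}\label{eq:gamma}
1=\int\frac{t}{\gamma_N(\rho)\rho+(1-\rho)t}\,\nu_N(dt).
\end{align}
As in the original statement, these objects are taken to be defined on $\mathcal R_\kappa$ for all large $N$.\footnote{If $C_N$ has rank $r$, then \eqref{eq:gamma} is solvable exactly when $r>(1-\rho)N$. In that case \eqref{eq:C} is almost surely solvable too. For $r=N$ and $\rho>\max\{0,1-n/N\}$, this is the existence theorem of \citet{PCQ14}. For $r<N$, apply that theorem in the range of $C_N$ with $1-\rho'=(1-\rho)N/r$, multiply the solution by $\rho/\rho'$, and extend it by $\rho I$ on the kernel. Uniqueness follows from Lemma~\ref{le:stab}.} \citet[Section~3.1]{CKP16} also use that $\gamma_N$ stays away from zero, without listing this as a hypothesis. We need only the following weaker property, and we show below that the theorem is false without it.

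\begin{assumption}[Nondegenerate scale]\label{ass:gamma}
For each $\varepsilon>0$, $\inf_{\rho\in\mathcal R_\kappa}\gamma_N(\rho)\geq N^{-\varepsilon}$ for all large $N$.
\end{assumption}

This is automatic if $\nu(\{0\})<\rho_0$, and in particular if $\nu$ has no atom at zero. Indeed, $\int t(g_0+(1-\rho_0)t)^{-1}\nu(dt)>1$ then holds for some $g_0>0$, which forces $\rho\gamma_N(\rho)>g_0$ on $\mathcal R_\kappa$ for large $N$.

\begin{theorem}[Equivalence of bilinear forms]\label{th:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:gamma} hold. Let $a,b\in\CC^N$ be unit vectors that are deterministic or, more generally, measurable functions of $\sum_iz_iz_i^*$. Then, for every $k\in\ZZ$ and $\varepsilon>0$,
\begin{align}\label{eq:main}
\sup_{\rho\in\mathcal R_\kappa}N^{1-\varepsilon}\left|a^*\hat C_N^k(\rho)b-a^*\hat S_N^k(\rho)b\right|\asto0 .
\end{align}
\end{theorem}

For deterministic $a,b$, this is Theorem~1 of \citet{CKP16}. Taking $\varepsilon<\frac12$ shows that any central limit theorem at speed $\sqrt N$ for $a^*\hat S_N^k(\rho)b$ holds for $a^*\hat C_N^k(\rho)b$, with the same centering and variance. Their application to signal detection rests on this fact and is not revisited here. The extension to random $a,b$ covers, for instance, eigenvectors of $\sum_iz_iz_i^*$.

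The next result shows that Theorem~\ref{th:main} covers every sequence of models for which its conclusion is true, and that the exponent cannot be improved.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let Assumption~\ref{ass:data} hold. Take $k=1$ and let $a=b$ be a unit eigenvector of $C_N$ for the eigenvalue $\|C_N\|$. Then \eqref{eq:main} fails for $\varepsilon=0$. If Assumption~\ref{ass:gamma} does not hold, then \eqref{eq:main} also fails for some $\varepsilon>0$.
\end{proposition}

\section{Proof}\label{sec:proof}

Theorem~\ref{th:main} is proved in Sections~\ref{sec:weights}--\ref{sec:end}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:sharp}. We first fix notation, dropping $N$ and $\rho$ where possible. Put $W=[w_1,\ldots,w_n]$ and
\begin{align*}
Z=\frac{A_NW}{\sqrt n},\qquad m=1-(1-\rho)c_N,\qquad \bar q=m\gamma_N,\qquad\theta=\frac{1-\rho}{\bar q}.
\end{align*}
For $q\in(0,\infty)^n$, define
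\begin{align*}
M(q)=(1-\rho)Z\diag(q)^{-1}Z^*+\rho I_N,\qquad F_i(q)=\frac1{c_N}\left[Z^*M(q)^{-1}Z\right]_{ii}.
\end{align*}
The $\tau_i$ cancel in \eqref{eq:C}. With $\hat q_i=\frac1Nz_i^*\hat C^{-1}z_i$, we therefore have $\hat C=M(\hat q)$ and $F(\hat q)=\hat q$, while $\hat S=M(\bar q,\ldots,\bar q)=\theta ZZ^*+\rho I_N$. Hence
\begin{align*}
\hat C-\hat S=Z\Delta Z^*,\qquad \Delta\triangleq(1-\rho)\diag(\hat q)^{-1}-\theta I_n .
\end{align*}
We also set $G=Z^*\hat S^{-1}Z$.

Following \citet{EKY13}, for deterministic $r>0$ we write $Y\prec r$, or $Y=O_\prec(r)$, if for all $\varepsilon,p>0$
\begin{align*}
P(|Y|>N^\varepsilon r)\leq N^{-p}\quad\text{for }N\geq N_0(\varepsilon,p).
\end{align*}
Here $N_0$ must not depend on $\rho$, on matrix indices, or on test vectors. For matrices, $|Y|$ is the spectral norm. The relation depends only on the law of $Y$. It is compatible with sums and products and, by the union bound, with maxima over polynomially many terms.

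Two textbook Gaussian estimates are needed in this section, both valid for every $p\geq2$. The first is $\EE\|W\|^p\leq K_p(N+n)^{p/2}$ \citep[Theorem~4.4.5]{VER18}. Since $\rho\geq\kappa$, and $m\geq\kappa c/2$ for large $N$, this estimate and Assumption~\ref{ass:gamma} give
\begin{align*}
\|Z\|,\ 1/\bar q,\ \theta,\ \|\hat S\|,\ \|G\|\prec1,\qquad \|M(q)^{-1}\|\leq1/\kappa\quad\text{for all }q.
\end{align*}
We use these bounds freely.

The second is $\EE|w^*Bw-\tr B|^p\leq K_p\|B\|_{\rm Fro}^p$, for $w$ standard Gaussian in $\CC^n$ and $B$ deterministic \citep[Lemma~B.26]{BS10}. Apply it to $B-(\frac1n\tr B)I_n$, and recall that $u=w/\|w\|$ is uniform and independent of $\|w\|$, with $\EE\|w\|^{2p}\geq n^p$. This yields $\EE|u^*Bu-\frac1n\tr B|^p\leq K_pn^{-p}\|B\|_{\rm Fro}^p$. So, for a uniform vector $u$ independent of a random matrix $B$,
\begin{align}\label{eq:sphere}
\|B\|_{\rm Fro}\prec r\quad\Longrightarrow\quad u^*Bu=\frac1n\tr B+O_\prec\left(\frac rN\right).
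\end{align}

Finally, if $\Xi$ is Hermitian with $\hat S+\Xi\succeq\kappa I_N$ and $\Xi\prec N^{-1/2}$, two uses of the resolvent identity give
\begin{align}\label{eq:resolvent}
(\hat S+\Xi)^{-1}=\hat S^{-1}-\hat S^{-1}\Xi\hat S^{-1}+O_\prec(N^{-1}).
\end{align}

\subsection{First order control of the weights}\label{sec:weights}

We start with a deterministic fact: any approximate solution of $F(q)=q$ is close to $\hat q$.

\begin{lemma}[Stability]\label{le:stab}
For every $q\in(0,\infty)^n$,
\begin{align*}
\max_i\left|\frac{\hat q_i}{q_i}-1\right|\leq\frac{\|M(q)\|}{\rho}\max_i\left|\frac{F_i(q)}{q_i}-1\right| .
\end{align*}
\end{lemma}
\begin{proof}
Let $\eta=\rho/\|M(q)\|\in(0,1]$, so that $\rho I_N\succeq\eta M(q)$. Let $\lambda=\hat q_i/q_i$ be a ratio farthest from $1$. If $\lambda\geq1$, it is the largest ratio, so $\lambda/\hat q_j\geq1/q_j$ for all $j$ and
\begin{align*}
\lambda M(\hat q)\succeq M(q)+(\lambda-1)\rho I_N\succeq\big(1+(\lambda-1)\eta\big)M(q).
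\end{align*}
Inverting and evaluating at $z_i$, we get
\begin{align*}
q_i=\frac{F_i(\hat q)}{\lambda}\leq\frac{F_i(q)}{1+(\lambda-1)\eta},\qquad\text{that is,}\qquad(\lambda-1)\eta\leq\frac{F_i(q)}{q_i}-1.
\end{align*}
If $\lambda<1$, it is the smallest ratio, $1+(\lambda-1)\eta$ is still positive, and all the displayed inequalities are reversed.\qed
\end{proof}

Since $\|M(q)\|\leq1+\|Z\|^2\max_iq_i^{-1}$, the lemma has the following consequence. For $\beta>0$ and any random $q$ with $\max_iq_i^{-1}\prec1$, however it depends on $Z$,
\begin{align}\label{eq:stab}
\max_i|F_i(q)-q_i|\prec N^{-\beta}\quad\Longrightarrow\quad\max_i\left|\hat q_i^{-1}-q_i^{-1}\right|\prec N^{-\beta}.
\end{align}

To apply this to the constant vector, we need one classical fact about the explicit matrix $\hat S$. It is proved in the appendix.

\begin{lemma}\label{le:trace}
We have $\frac1N\tr G=\bar q+O_\prec(N^{-1})$.
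\end{lemma}

The next lemma contains all that we shall need about the size of $\Delta$.

\begin{lemma}\label{le:first}
We have $\max_i\hat q_i^{-1}\prec1$, $\|\Delta\|\prec N^{-1/2}$, and $\frac1n\tr\Delta\prec N^{-1}$.
\end{lemma}
\begin{proof}
Let $H=Z^*\hat S^{-2}Z$ and $\mu=\frac1n\tr H$. Let $U$ be an independent $n\times n$ Haar unitary matrix. Replacing $Z$ by $ZU$ preserves the law of $Z$, leaves $\hat S$ unchanged, and turns $G,H$ into $U^*GU,U^*HU$. The columns of $U$ are uniform, so \eqref{eq:sphere} with $r=\sqrt N$ gives
\begin{align}\label{eq:diag}
G_{ii}=\frac1n\tr G+O_\prec(N^{-1/2}),\qquad H_{ii}=\mu+O_\prec(N^{-1/2}).
\end{align}
By Lemma~\ref{le:trace}, $F_i(\bar q,\ldots,\bar q)=G_{ii}/c_N=\bar q+O_\prec(N^{-1/2})$. The first two claims now follow from \eqref{eq:stab}.

For the third, multiply \eqref{eq:C} by $\hat C^{-1}$ and take the trace. This gives the identity $\tr\hat C^{-1}=N$ of \citet{PCQ14}. Likewise $N=\theta\tr G+\rho\tr\hat S^{-1}$, so Lemma~\ref{le:trace} and $\theta\bar q=1-\rho$ give $\frac1N\tr\hat S^{-1}=1+O_\prec(N^{-1})$. Thus $\frac1N\tr(\hat S^{-1}-\hat C^{-1})\prec N^{-1}$. On the other hand, by \eqref{eq:resolvent} with $\Xi=Z\Delta Z^*$ and by \eqref{eq:diag},
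\begin{align*}
\frac1N\tr(\hat S^{-1}-\hat C^{-1})=\frac1N\sum_{i=1}^n\Delta_{ii}H_{ii}+O_\prec(N^{-1})=\frac\mu N\tr\Delta+O_\prec(N^{-1}).
\end{align*}
It remains to see that $1/\mu\prec1$. This holds because $\mu\geq\|\hat S\|^{-2}\frac1n\tr Z^*Z$, and $\frac1N\tr Z^*Z=1+O_\prec(N^{-1})$ by Lemma~\ref{le:trace} at $\rho=1$.\qed
\end{proof}

\subsection{Resampling the test direction}\label{sec:reflection}

We now pass from $N^{-1/2}$ to $N^{-1}$. Lemma~\ref{le:first} gives $\|\Delta\|_{\rm Fro}\prec1$ and $\frac1n\tr\Delta\prec N^{-1}$, so \eqref{eq:sphere} shows that
\begin{align}\label{eq:indep}
u^*\Delta u\prec N^{-1}\quad\text{for $u$ uniform and independent of $Z$.}
\end{align}
We need the same bound with $Z^*h$ in place of $u$, for a test vector $h$.

\begin{proposition}\label{prop:key}
Let $h\in\CC^N$ be a measurable function of $ZZ^*$ with $\|h\|\leq1$. Then $h^*(\hat C-\hat S)h\prec N^{-1}$.
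\end{proposition}
\begin{proof}
\emph{The coupling.} Take a uniform vector $v$ and an $n\times n$ Haar unitary matrix $U$, with $Z,v,U$ independent. Let $\xi=Z^*h$ and $d=\xi-\|\xi\|v$. Define $V$ by
\begin{align*}
V^*=I_n-\frac{dd^*}{d^*\xi}\qquad(V=I_n\text{ if }d=0).
\end{align*}
Since $2\Re[d^*\xi]=\|d\|^2$, the matrix $V$ is well defined and unitary. It depends only on $(Z,v)$, differs from $I_n$ by a matrix of rank at most one, and satisfies $V^*\xi=\|\xi\|v$. Set
\begin{align*}
Z_1=ZU,\qquad Z_2=ZVU,\qquad u=U^*v .
\end{align*}
These variables have three properties.
\begin{itemize}
\item[(a)] Both $Z_1$ and $Z_2$ have the law of $Z$, because $U$ and $VU$ are each Haar distributed given $(Z,v)$.
\item[(b)] We have $Z_1Z_1^*=Z_2Z_2^*=ZZ^*$, so the three data matrices share the same $\hat S$ and $h$. Moreover, $Z_2^*h=\|\xi\|u$.
\item[(c)] The vector $u$ is uniform given $(Z,U)$, hence independent of $Z_1$.
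\end{itemize}
For $j=1,2$, let $\Delta_j$, $G_j$, $M^{(j)}$, $F^{(j)}$ and $\hat q^{(j)}$ be the objects built from $Z_j$. We claim that
\begin{align}\label{eq:claim}
\|\Delta_2-\Delta_1\|\prec N^{-1}.
\end{align}
This suffices. Indeed, by (a) and (b), $h^*(\hat C-\hat S)h$ has the same law as
\begin{align*}
h^*Z_2\Delta_2Z_2^*h=\|\xi\|^2\,u^*\Delta_2u=\|\xi\|^2\,u^*\Delta_1u+O_\prec(N^{-1}),
\end{align*}
where $\|\xi\|\leq\|Z\|\prec1$, and $u^*\Delta_1u\prec N^{-1}$ by (c) and \eqref{eq:indep}.

\emph{Proof of \eqref{eq:claim}.} Write
\begin{align*}
D\triangleq G_2-G_1=U^*BU,\qquad B=V^*GV-G.
\end{align*}
The matrix $B$ is Hermitian and independent of $U$, has rank at most two, and satisfies $\|B\|\prec1$. The traces and Frobenius norms of $B$ and $B^2$ are therefore $O_\prec(1)$. Applying \eqref{eq:sphere} to these two matrices and the uniform vector $Ue_i$ gives
\begin{align}\label{eq:D}
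D_{ii}\prec N^{-1},\qquad\|De_i\|^2\prec N^{-1}.
\end{align}

We use $q=\hat q^{(1)}$ as an approximate solution of the equation for $Z_2$. For $j=1,2$, we have $M^{(j)}(q)=\hat S+Z_j\Delta_1Z_j^*$ by (b). Since $\|\Delta_1\|\prec N^{-1/2}$, the expansion \eqref{eq:resolvent} gives
\begin{align*}
c_NF^{(j)}_i(q)=\left[G_j-G_j\Delta_1G_j\right]_{ii}+O_\prec(N^{-1}).
\end{align*}
Subtracting these two relations and using $F^{(1)}(q)=q$, we find
\begin{align*}
c_N\big(F^{(2)}_i(q)-q_i\big)=\left[D-D\Delta_1G_2-G_1\Delta_1D\right]_{ii}+O_\prec(N^{-1}).
\end{align*}
By the Cauchy--Schwarz inequality, the first term on the right has modulus at most $|D_{ii}|+2\|G\|\,\|\Delta_1\|\,\|De_i\|$. This is $O_\prec(N^{-1})$ by \eqref{eq:D}. Applying \eqref{eq:stab} to $Z_2$ with $\beta=1$ proves \eqref{eq:claim}.\qed
\end{proof}

\subsection{Bilinear form equivalence}\label{sec:end}

We first fix $\rho$. The case $k=0$ is trivial. Let $J_k=\{0,\ldots,k-1\}$ if $k>0$ and $J_k=\{k,\ldots,-1\}$ if $k<0$. For invertible matrices $X,Y$, telescoping gives
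\begin{align}\label{eq:telescope}
X^k-Y^k=\operatorname{sign}(k)\sum_{j\in J_k}X^j(X-Y)Y^{k-1-j}.
\end{align}
By Lemma~\ref{le:first}, $\|\hat C-\hat S\|\prec N^{-1/2}$, so \eqref{eq:telescope} shows that $\|\hat C^j-\hat S^j\|\prec N^{-1/2}$ for each fixed $j\in\ZZ$. Inserting this back into \eqref{eq:telescope},
\begin{align*}
a^*(\hat C^k-\hat S^k)b=\operatorname{sign}(k)\sum_{j\in J_k}(\hat S^ja)^*(\hat C-\hat S)(\hat S^{k-1-j}b)+O_\prec(N^{-1}).
\end{align*}
The vectors $\hat S^ja$ and $\hat S^{k-1-j}b$ are functions of $ZZ^*$ with norms $O_\prec(1)$. After polarization and normalization, Proposition~\ref{prop:key} applies to each term, and so
\begin{align}\label{eq:pointwise}
a^*\big(\hat C^k(\rho)-\hat S^k(\rho)\big)b\prec N^{-1}.
\end{align}

By the union bound, \eqref{eq:pointwise} holds simultaneously on a regular grid of $N+1$ points of $\mathcal R_\kappa$. Let $\rho'$ be a grid point and $\mathcal I=\{\rho\in\mathcal R_\kappa:|\rho-\rho'|\leq1/N\}$. We show that
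\begin{align}\label{eq:grid}
\sup_{\rho\in\mathcal I}\|\hat C(\rho)-\hat C(\rho')\|\prec N^{-1},\qquad\sup_{\rho\in\mathcal I}\|\hat S(\rho)-\hat S(\rho')\|\prec N^{-1}.
\end{align}

For $\hat C$, take $q=\hat q(\rho')$ and $L=\max_iq_i^{-1}\prec1$. At any $\rho\in\mathcal I$, the matrix $M(q)$ has norm at most $1+L\|Z\|^2$ and lies within $(1+L\|Z\|^2)/N$ of its value at $\rho'$, where $F(q)=q$. The resolvent identity and Lemma~\ref{le:stab} then give
\begin{align*}
\sup_{\rho\in\mathcal I}\max_i\left|\frac{\hat q_i(\rho)}{q_i}-1\right|\leq\frac{L\|Z\|^2(1+L\|Z\|^2)^2}{c_N\kappa^3N}\prec N^{-1},
\end{align*}
which implies the first bound in \eqref{eq:grid}.

For $\hat S$, put $g(\rho)=\rho\gamma_N(\rho)$. Implicit differentiation of \eqref{eq:gamma} gives
\begin{align*}
\int\frac{t\,(g'(\rho)-t)}{(g(\rho)+(1-\rho)t)^2}\,\nu_N(dt)=0,
\end{align*}
so $0\leq g'\leq\|C_N\|$. Since $\theta=\rho(1-\rho)/(gm)$, Assumption~\ref{ass:gamma} yields $\sup_{\mathcal R_\kappa}|\theta'|\prec1$, and the second bound follows.

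By \eqref{eq:telescope}, the bounds \eqref{eq:grid} extend to $k$-th powers. Together with \eqref{eq:pointwise} on the grid, they give
\begin{align*}
\sup_{\rho\in\mathcal R_\kappa}\left|a^*\big(\hat C^k(\rho)-\hat S^k(\rho)\big)b\right|\prec N^{-1}.
\end{align*}
In particular, for large $N$ this supremum exceeds $N^{-1+\varepsilon/2}$ with probability at most $N^{-2}$. The Borel--Cantelli lemma completes the proof of Theorem~\ref{th:main}.

\subsection{Sharpness of the statement}\label{sec:sharp}

Proposition~\ref{prop:sharp} comes from the fact that rescaling $W$ changes $\hat S$ but not $\hat C$. Let $s=\|W\|_{\rm Fro}^2/(Nn)$. This is a Gamma variable of mean $1$ and variance $1/(Nn)$, so its density is at most $KN$. It is independent of $W/\|W\|_{\rm Fro}$, which determines both $\hat C$ and $\zeta\triangleq a^*ZZ^*a/s$. Since $\|C_N\|\geq1$, the law of large numbers gives $P(\zeta<\frac12)\to0$. Now
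\begin{align*}
a^*(\hat S-\hat C)a=\theta\zeta s+\rho-a^*\hat Ca,\qquad\theta\geq\frac{1-\rho}{\gamma_N(\rho)}.
\end{align*}
Conditioning on $W/\|W\|_{\rm Fro}$, we obtain, uniformly in $\delta>0$ and $\rho\in\mathcal R_\kappa\setminus\{1\}$,
\begin{align}\label{eq:anti}
P\left(N|a^*(\hat C-\hat S)a|\leq\delta\right)\leq\frac{K\delta\,\gamma_N(\rho)}{1-\rho}+o(1).
\end{align}
Also, \eqref{eq:gamma} and $\int t\,\nu_N(dt)=1$ imply
\begin{align}\label{eq:gbounds}
1-(1-\rho)\|C_N\|\leq\rho\gamma_N(\rho)\leq1.
\end{align}

For the first claim, take $\rho=\rho_0$ and $\delta$ a small constant. By the upper bound in \eqref{eq:gbounds}, the probability in \eqref{eq:anti} is eventually below $\frac12$, which rules out \eqref{eq:main} for $\varepsilon=0$.

If Assumption~\ref{ass:gamma} fails, there are $\varepsilon>0$ and $\rho_N\in\mathcal R_\kappa$ with $\gamma_N(\rho_N)<N^{-2\varepsilon}$ along a subsequence. The lower bound in \eqref{eq:gbounds} keeps $1-\rho_N$ away from zero. With $\rho=\rho_N$ and $\delta=N^\varepsilon$, the probability in \eqref{eq:anti} tends to zero along this subsequence, which rules out \eqref{eq:main}.

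\appendix

\section{Proof of Lemma~\ref{le:trace}}

Write $Q=\hat S^{-1}$ and $f=\frac1N\tr G=\frac1N\tr ZZ^*Q$.

\paragraph{Fluctuations}
For a $C^1$ integrable function $\phi$ of a standard Gaussian vector and $p\geq1$, one has $\EE|\phi-\EE\phi|^p\leq K_p\EE\|\nabla\phi\|^p$ \citep[Theorem~2.2]{PIS86}. The derivative of $x\mapsto x/(\theta x+\rho)$ is $\rho/(\theta x+\rho)^2$. As a function of $W$, $f$ therefore satisfies
\begin{align*}
df=\frac{2\rho}{N\sqrt n}\Re\tr\left(Z^*Q^2A_N\,dW\right),\qquad\|\nabla f\|\leq\frac{2\|A_N\|\,\|Z\|}{\kappa N}.
\end{align*}
Hence $\EE|f-\EE f|^p\leq K_pN^{-p}$ for all $p$, and $f-\EE f\prec N^{-1}$.

\paragraph{Mean}
Gaussian integration by parts reads
\begin{align*}
\EE[Z_{ji}\phi(Z)]=\frac1n\sum_{l=1}^N[C_N]_{jl}\,\EE\left[\frac{\partial\phi}{\partial\bar Z_{li}}\right].
\end{align*}
For $\phi=[Z^*Q]_{ir}$, the derivative equals $(1-\theta G_{ii})Q_{lr}$. Summing over $i$,
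\begin{align*}
T\triangleq\EE[ZZ^*Q]=C_N\EE[(1-\theta c_Nf)Q]=\tilde mC_N\EE Q+R,
\end{align*}
where $\tilde m=1-\theta c_N\EE f$ and $\|R\|\leq K\theta\,\EE|f-\EE f|\leq K\theta/N$. Note that $\tilde m\geq0$, because $I_n\succeq\theta G$. Substituting $\rho\EE Q=I_N-\theta T$ gives $(\rho I_N+\theta\tilde mC_N)T=\tilde mC_N+\rho R$. Solving for $T$ and taking the normalized trace,
\begin{align*}
|\EE f-\varphi(\tilde m)|\leq\|R\|,\qquad\varphi(x)\triangleq\int\frac{xt}{\rho+\theta xt}\,\nu_N(dt).
\end{align*}
Since $\theta m=(1-\rho)/\gamma_N$, equation \eqref{eq:gamma} says that $\varphi(m)=\bar q$. Therefore
\begin{align*}
\EE f-\varphi(\tilde m)=(\EE f-\bar q)+\big(\varphi(m)-\varphi(\tilde m)\big).
\end{align*}
The function $\varphi$ is increasing on $[0,\infty)$ and $m-\tilde m=\theta c_N(\EE f-\bar q)$, so the two terms on the right cannot have opposite signs. Thus $|\EE f-\bar q|\leq\|R\|\prec N^{-1}$, which proves the lemma.

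\end{document}
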